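\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\begin{document}

\title[The least Sylow number with a redundant Sylow subgroup]{The least Sylow number of a finite group\\ with a redundant Sylow $p$-subgroup}
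\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many Sylow $p$-subgroups must a finite group have before one of them can be omitted from a covering of its $p$-elements? Sambale settled this for $p$-solvable groups and for $p=2$. We settle it for all finite groups and all primes, answering a question of Mar\'oti, Mart\'{\i}nez and Moret\'o.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $G$ be a finite group and let $\nu_p(G)=|\Syl_p(G)|$. Following Mar\'oti, Mart\'{\i}nez and Moret\'o \cite{mmm}, we say that $G$ has a redundant Sylow $p$-subgroup if a proper subset of $\Syl_p(G)$ covers the $p$-elements of $G$. A $p$-element is called \emph{picky} if exactly one Sylow $p$-subgroup contains it (see \cite{mor} for the role of these elements in character theory). By \cite[Lemma 2.1]{mmm}, $G$ has a redundant Sylow $p$-subgroup precisely when it has no picky $p$-element.

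Theorem A of \cite{mmm} realizes every non-cyclic group of exponent $p$ as a redundant Sylow subgroup of a solvable group. Question 8.5 of that paper asks for the least possible Sylow number, that is, for
$$n(p)=\min\{\nu_p(G)\mid G \text{ has a redundant Sylow $p$-subgroup}\},$$
and Theorem 8.4 shows that $n(p)>p^2$.

The best results so far are due to Sambale \cite{sam}. Throughout this paper, $q$ is the least prime power $q>1$ with $q\equiv1\pmod p$. Sambale proved that every non-cyclic $p$-group is a redundant Sylow subgroup of a solvable group with $\nu_p(G)=q^{p+1}$, and that no $p$-solvable example has a smaller Sylow number \cite[Theorems 2 and 7]{sam}. For arbitrary groups he obtained $n(p)\geq p^2+p+1$ and, by computer, $n(2)=27$, $n(3)\geq49$ and $n(5)\geq51$. He also showed that an inequality proposed by Gheri \cite{ghe} would imply $n(p)>(p+1)^p$.

Our main result determines $n(p)$. Let $\cS(p)$ consist of the groups $\SL(2,s)$, $\Sz(s)$ and $\SU(3,s)$ for which the order $d$ of $s$ modulo $p$ is $2$, $4$ and $6$ respectively, and $p^2$ does not divide $s^d-1$. Their Sylow numbers are listed in \eqref{rankone}.

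\begin{thmA}
We have $n(2)=27$, $n(3)=256$ and $n(5)=435456$. If $p\geq7$, then
$$n(p)=(p+1)\cdot\min\Big(\{q^p\}\cup\{\nu_p(S)\,s^{d(p-1)}\mid S\in\cS(p)\}\Big).$$
\end{thmA}

The value for $p=2$ is Sambale's. The value for $p=5$ is attained by the simple group $\Omega_8^+(2)$. The term $(p+1)q^p$ comes from the next result, which goes below $q^{p+1}$ unless $p=2$ or $p$ is a Mersenne prime.

\begin{thmB}
For every nontrivial $p$-group $Q$ there is a finite group $G$ with a redundant Sylow $p$-subgroup isomorphic to $C_p\times Q$ and with $\nu_p(G)=(p+1)q^p$.
\end{thmB}

The groups in $\cS(p)$ matter only if $q$ is unexpectedly large.

\begin{corC}
Let $p$ be a prime.
\begin{enumerate}[\rm(a)]
\item Every finite group with fewer than $(p+1)^{p+1}$ Sylow $p$-subgroups has a picky $p$-element. This bound is sharp if and only if $p=2$ or $p$ is a Mersenne prime.
\item We have $\frac19(p+1)q^p<n(p)\leq(p+1)q^p$.
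\item If $p\geq7$ and $q\leq(p-3)^2$, then $n(p)=(p+1)q^p$.
\end{enumerate}
\end{corC}

The lower bound in Theorem A depends on the classification of finite simple groups and on an explicit estimate for primes in arithmetic progressions \cite{bmor}. The idea is to cover the non-picky elements of a Sylow subgroup by maximal subgroups, and to show that each of these contributes a large factor to $\nu_p(G)$. Maximal subgroups play a similar role in Sambale's treatment of $p$-solvable groups. The bound in (a) does not assume Gheri's inequality, and we do not prove that inequality.

Section 2 contains general criteria and Section 3 contains the examples. Section 4 collects some facts about $q$. We study groups of Lie type in Section 5 and almost simple groups in Section 6. Theorem A and Corollary C are proved in Section 7.

\section{General criteria for the existence of a picky element}

We write $\nu=\nu_p$. Recall that $\nu(H)\leq\nu(G)$ for every section $H$ of $G$, that $\nu(G)\equiv1\pmod p$, and that $q\leq2^{p-1}$ for odd $p$. The formula in our first lemma goes back to M. Hall \cite{hal}. For the second assertion, compare \cite[Lemma 3.6]{ghe}.

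\begin{lem}\label{series}
Let $P\in\Syl_p(G)$ and fix a normal series of $G$. For each factor $M=U/U_0$, put $T_M=(P\cap U)U_0/U_0$ and $R_M=N_M(T_M)/T_M$. Then
$$\nu(G)=\prod_M\nu(M)\,|R_M:C_{R_M}(P)|.$$
Let $x\in P$. If, for every $M$, the only $x$-invariant Sylow $p$-subgroup of $M$ is $T_M$ and $C_{R_M}(x)=C_{R_M}(P)$, then $x$ is picky.
\end{lem}

\begin{proof}
Let $M\trianglelefteq G$ be the lowest factor. The fibres of the surjection $\Syl_p(G)\to\Syl_p(G/M)$ are conjugates of $\Syl_p(MP)$. By induction we may therefore assume that $G=MP$. Now $Q\mapsto Q\cap M$ maps $\Syl_p(G)$ onto $\Syl_p(M)$, with conjugate fibres. The fibre over $T_M$ corresponds to the set of Sylow $p$-subgroups of $R_M\rtimes(P/T_M)$. There are $|R_M:C_{R_M}(P)|$ of these, and $|C_{R_M}(x):C_{R_M}(P)|$ of them contain the image of $x$. Both claims follow.
\end{proof}

\begin{lem}\label{coprime}
Let $p$ be odd and let the $p$-group $P$ act on the $p'$-group $R$. Choose a $P$-invariant Sylow subgroup of $R$ for each prime, and let $V_1,\dots,V_n$ be the nontrivial $P$-composition factors of these subgroups. Then
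$$|C_R(X):C_R(P)|=\prod_j|C_{V_j}(X)|\quad\text{for all }X\leq P.$$
Each $V_j$ has order at least $q$. If $|V_j|<q^p$, then $P/C_P(V_j)$ is cyclic and $C_{V_j}(x)=0$ for all $x\in P\setminus C_P(V_j)$.
\end{lem}

\begin{proof}
In a coprime action, an invariant Sylow subgroup meets $C_R(X)$ in a Sylow subgroup of $C_R(X)$, and fixed points in quotients lift \cite[Section 3E]{isa}. This gives the formula. Since $C_{V_j}(P)=0$, we have $|V_j|\equiv1\pmod p$, so $|V_j|\geq q$.

If $P/C_P(V_j)$ is not cyclic, it has a normal subgroup $Z\cong C_p\times C_p$, and $C_{V_j}(Z)=0$. As $Z$ is not faithful on a homogeneous component, Clifford's theorem gives at least $p$ components. Each has order at least $q$. If $P/C_P(V_j)$ is cyclic, then $C_{V_j}(x)$ is a submodule of the irreducible module $V_j$.
\end{proof}

A \emph{form} on a $p$-group $P$ is a nonzero homomorphism $P\to(\F_p,+)$. The kernels of forms are the maximal subgroups of $P$. Let $T\leq P$. A family $\cF$ of forms has \emph{width at most $h$ on $T$} if there is a \emph{test sequence} $g_1,\dots,g_t\in T$ with the following properties: every $\varphi\in\cF$ is nonzero on some $g_i$, and each $i$ is the first such index for at most $h$ members of $\cF$.

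\begin{lem}\label{width}
Let $\cF$ be a family of $c$ forms on $P$.
\begin{enumerate}[\rm(a)]
\item If $\cF$ has width at most $p-1$ on $P$, then there is $x\in P$ with $\varphi(x)\neq0$ for all $\varphi\in\cF$.
\item If the restrictions of the forms to $T$ are nonzero and span a space of dimension $k$, then $\cF$ has width at most $c-k+1$ on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put $x=g_1^{a_1}\cdots g_t^{a_t}$ and choose $a_t,\dots,a_1$ in this order. A form with first index $i$ does not depend on $a_1,\dots,a_{i-1}$, and it excludes just one value of $a_i$ modulo $p$. For (b), choose a basis among the restrictions and take a test sequence dual to it.
\end{proof}

\section{Groups with a redundant Sylow $p$-subgroup}

Let $G=V\rtimes H$, where $V$ is an abelian $p'$-group, and let $P\in\Syl_p(H)$ satisfy $C_V(P)=0$. Then $\nu(G)=\nu(H)|V|$. If $x\in P$ fixes $0\neq v\in V$, then $x\in P^v\neq P$, so $x$ is not picky.

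\begin{proof}[Proof of Theorem B]
Let $V$ be the sum-zero submodule of the permutation module over $\F_q$ for $\PSL(2,p)$ on the projective line. It has dimension $p$, and it is the regular module for a Sylow $p$-subgroup $U$ of $\PSL(2,p)$. Let $Q$ act on $V$ by scalars, through a homomorphism $Q\to\F_q^\times$ with image of order $p$. Put $H=\PSL(2,p)\times Q$, $P=U\times Q$ and $G=V\rtimes H$. Then $C_V(P)=0$ and $\nu(G)=(p+1)q^p$.

Let $x=(u,y)\in P$. If $u=1$, then $x$ lies in all $p+1$ Sylow $p$-subgroups of $H$. Otherwise every $p$th root of unity is an eigenvalue of $u$, so $x$ fixes a nonzero vector. Hence $x$ is not picky.
\end{proof}

\begin{lem}\label{examples}
If $p\geq7$ and $S\in\cS(p)$, then $n(p)\leq(p+1)\nu(S)s^{d(p-1)}$. Moreover, $n(5)\leq435456$.
\end{lem}

\begin{proof}
The natural module $W$ of $S$ has dimension $d$ over $\F_s$. A subgroup $T\in\Syl_p(S)$ has order $p$, and $C_W(T)=0$. The sum of the two irreducible characters of $\SL(2,p)$ of degree $(p-1)/2$ is rational-valued and takes the value $-1$ on elements of order $p$. Since finite fields have no Schur indices, its reduction is afforded by an $\F_s\SL(2,p)$-module $Y$. On $Y$, an element of order $p$ has each nontrivial $p$th root of unity as an eigenvalue, exactly once.

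Put $H=S\times\SL(2,p)$, $V=W\otimes_{\F_s}Y$ and $P=T\times U\in\Syl_p(H)$. Then $C_V(P)=0$. The elements of $T\cup U$ are not picky in $H$, and every other element of $P$ fixes a nonzero vector of $V$. So $V\rtimes H$ has no picky element, and its Sylow number is as stated.

In $\Omega_8^+(2)$, of order $174182400$, the normalizer of a Sylow $5$-subgroup has order $400$, and every element of order $5$ has a centralizer of order $300$ \cite{atlas}. The centralizer of a picky element lies in a Sylow normalizer \cite[Lemma 2.8]{mmm}. So there is no picky $5$-element, and $\nu_5=435456$.
\end{proof}

From now on, $B$ denotes the value of $n(p)$ asserted in Theorem A. We have shown that $n(p)\leq B\leq(p+1)q^p$.

\section{Prime powers congruent to $1$ modulo $p$}

The values of $q$ for small odd primes are as follows.
$$\begin{array}{c|cccccccccc}
p&3&5&7&11&13&17&19&23&29&31\\
q&4&11&8&23&27&103&191&47&59&32\\ \hline
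p&37&41&43&47&53&59&61&67&71&73\\
q&149&83&173&283&107&709&367&269&569&293
\end{array}$$

\begin{lem}\label{large}
Let $p\geq11$, let $\ell$ be a prime and suppose that $\ell^u\equiv1\pmod p$ with $u\geq(p-1)/2$. Then $\ell^u\geq2q$. If $p\geq23$, then $\ell^u\geq9q$.
\end{lem}

\begin{proof}
For $p=11$ we have $\ell^u\geq32$, which forces $\ell^u\geq67$. For $13\leq p\leq73$, compare $2^{(p-1)/2}$ with the table. Let $p\geq79$. By \cite[Theorem 1.1]{bmor}, the Chebyshev function satisfies
$$\Big|\psi(x;p,1)-\frac{x}{p-1}\Big|<\frac{x}{160\log x},$$
provided that $x\geq8\cdot10^9$ when $p\leq10^5$, and $\log x\geq0.03\sqrt p\,\log^3p$ when $p>10^5$. The number $x=2^{(p-1)/2}/9$ meets these conditions, and $\log x>0.3p$. Hence $\psi(x;p,1)>0$, so $q\leq x$.
\end{proof}

\begin{lem}\label{zlem}
Let $p\geq5$ and let $z\equiv-1\pmod p$ be a prime power. Then $q\leq z^2$, and either $(p,z)=(5,4)$ or $z\geq9$. If $z\geq9$, then
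$$(p+1)q^h\leq z^{2h+2}/80\ \text{ for }h\geq2,\qquad(p+1)q^h\leq z^{2h+2}/200\ \text{ for }h\geq3.$$
\end{lem}

\begin{proof}
The first claims are clear. Either $z\geq2p-1$, or $z=p-1$ is a power of $2$. If $z\geq128$, it follows that $p+1\leq z^2/250$, which is enough. If $z=16$, then $p=17$ and $q=103$, and we check the cases $h=2,3$ directly. In all other cases $2p-1\leq z<128$, and the table gives $q\leq z^2/7$. Then $(p+1)q^2\leq(z+2)z^4/49<z^6/200$.
\end{proof}

\section{Groups of Lie type in non-defining characteristic}

In this section $p\geq5$ and $S=\bG^F/Z(\bG^F)$ is a simple group of Lie type over $\F_s$, with $\bG$ simply connected. We assume that $p$ divides $|S|$ but not $s$. For Suzuki and Ree groups, $s$ is an odd power of $2$ or $3$. The Tits group is treated with the sporadic groups. Let $T\in\Syl_p(S)$ and let $d$ be the order of $s$ modulo $p$, so that $q\leq s^d$. Picky elements in these groups were studied by Malle \cite{mal2}. We need a quantitative description of them.

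Let $\bL$ be the centralizer of a Sylow $d$-torus of $\bG$, and let $W_d$ be its relative Weyl group. For Suzuki and Ree groups we use the torus attached to the cyclotomic factor divisible by $p$. The normalizer of a Sylow $p$-subgroup lies in the normalizer of such a torus (see \cite{mal} and \cite[Theorem 25.19]{mt}). Therefore
\begin{equation}\label{index}
\nu(S)\geq|\bG^F:\bL^F|/|W_d|.
\end{equation}
If $p\nmid|W_d|$, then $T$ is homocyclic and is contained in a Sylow $d$-torus \cite[Theorem 25.14]{mt}.

Let $\cR$ be the class of the following groups, with $d$ as indicated. In each of them $T$ is cyclic, and the sign is chosen so that the factor containing it is prime to $p$.
\begin{equation}\label{rankone}
\begin{array}{c|c|c}
S&d&\nu(S)\\ \hline
\PSL(2,s)&2&s(s-1)/2\\
\Sz(s)&4&s^2(s-1)(s\pm\sqrt{2s}+1)/4\\
\PSU(3,s)&6&s^3(s+1)(s^2-1)/3\\
{}^2G_2(s)&6&s^3(s^2-1)(s\pm\sqrt{3s}+1)/6
\end{array}
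\end{equation}

Suppose that $S$ is classical. We take unitary, symplectic and orthogonal groups in dimension at least $3$, $4$ and $7$ respectively. Let $X$ be the corresponding general linear group or full isometry group, and define parameters by the following table.
$$\begin{array}{l|c|c|c|c}
&e=\text{order modulo $p$ of}&f&\varepsilon&\kappa\\ \hline
\text{linear}&s&e&0&4\\
\text{unitary}&-s&e&0&1\\
\text{symplectic}&s^2&2e&1&2\\
\text{orthogonal}&s^2&2e&-1&1
\end{array}$$
Put $z=s^e$, so that $z\equiv\eta\pmod p$ with $\eta=\pm1$. Note that $f$ divides $p-1$. The normalizer in $X$ of a Sylow $d$-torus has the form $((C_{z-\eta}.C_f)\wr S_w)\times X_0$, where $X_0$ is the classical group of the fixed space of the torus. The classical group of the complementary subspace has order at least $z^{fw^2+\varepsilon w}/\kappa$ (for $ew\geq2$). So \eqref{index} gives
\begin{equation}\label{classical}
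\nu(S)\geq\frac{z^{fw^2+\varepsilon w}}{\kappa\,(z-\eta)^wf^w\,w!}.
\end{equation}
By passing to a classical subgroup, we may decrease $w$ in this bound.

Suppose that $S$ is exceptional, but not $\Sz(s)$ or ${}^2G_2(s)$. Let $\rho=\dim\bG-\dim\bL$, except that $\rho=24$ for ${}^2F_4(s)$. Put $\gamma=s^\rho/|\bG^F:\bL^F|$. Then
\begin{equation}\label{exceptional}
\nu(S)\geq s^\rho/(\gamma|W_d|).
\end{equation}
The groups $\bL$ and $W_d$ can be found in \cite{bmm}. For $G_2$, ${}^3D_4$ and ${}^2F_4$, the group $\bL$ is a torus and $|W_d|$ is at most $12$, $24$ and $96$ respectively. For the other types, $\bL$ has at most $6$ roots and $|W_d|$ is at most the order of the Weyl group. The order formulae give $\gamma<2(3/2)^8<52$, and $\gamma<4$ for $G_2$. It follows in each case that
\begin{equation}\label{crude}
\nu(S)\geq s^{\rho/2+1}\geq s^{d+1}.
\end{equation}

\begin{lem}\label{lower}
If $S\notin\cR$, then $\nu(S)\geq s^{d+1}/2\geq q$. If $S\in\cR$, then $\nu(S)>s^d/9$ and $\nu(S)\geq(p-1)(p-2)/2$. If $S\in\cR$ and $11\leq p\leq19$, then $\nu(S)\geq q$.
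\end{lem}

\begin{proof}
The claims about $\cR$ follow from \eqref{rankone}. For the last one, note that $s\geq32,25,16,37$ for $\PSL(2,s)$ when $p=11,13,17,19$, while $\nu(S)\geq288$ in the other three families.

Let $S\notin\cR$. For exceptional groups use \eqref{crude}. The groups $\Sz(s)$ with $d=1$ and ${}^2G_2(s)$ with $d\leq2$ have Sylow normalizers of order at most $6(s+1)$, which suffices. For classical groups with $e\geq3$, apply \eqref{classical} with $w=1$. This gives the bound, except possibly for linear groups with $s=2$, $e=3$ and for unitary groups with $e=3$. In all remaining cases, $S$ has a section from the following list.
$$\begin{array}{c|c|c}
d&\text{section}&\nu\\ \hline
1&\PSL(2,s)&s(s+1)/2\\
2&\PSL(3,s)&s^3(s^3-1)/2\\
2&\PSU(3,s)&s^3(s-1)(s^2-s+1)/6\\
2&\PSp(4,s)&s^4(s-1)^2(s^2+1)/8\\
3&\PSL(3,2),\ s=2&8\\
4&\Sp(4,s)'/Z&s^4(s^2-1)^2/4\\
6&\PSU(4,s)&s^6(s^2-1)(s^4-1)/3
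\end{array}$$
Each of these numbers is at least $s^{d+1}/2$.
\end{proof}

\begin{lem}\label{noncyclic}
Suppose that $T$ is not cyclic and that $\nu(S)<B$. Then $p\nmid|W_d|$. Moreover, there are an integer $h<p$ with $\nu(S)q^{p-h}\geq B$ and a family of forms of width at most $h$ on $T$, whose kernels contain all elements of $T$ that are not picky in $S$.
\end{lem}

\begin{proof}
In each case we define an integer $h$. If $p\nmid|W_d|$, it bounds the width of a suitable family. If $p$ divides $|W_d|$, then $h\geq p$. Apart from some cases with $p=5$, which we treat directly, we prove that
\begin{equation}\label{goal}
\nu(S)\geq(p+1)q^h.
\end{equation}
This gives the lemma, because $B\leq(p+1)q^p$. When $T$ is abelian, note that an element $x\in T$ is picky as soon as its centralizer centralizes $T$.

\smallskip\noindent\emph{Classical groups.} Here $w\geq2$. We have $w\geq3$ if $f=1$, and also if $f=2$ and $S$ is orthogonal.

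Assume first that $w<p$. A Sylow $p$-subgroup of $X$ is $(\mathbb Z/p^a)^w$ for some $a$. The exponents of the eigenvalues of $x=(x_1,\dots,x_w)$ outside the fixed space of the torus are the $\zeta x_i$, where $\zeta$ runs over the group of $f$th roots of unity in $\mathbb Z/p^a$. Suppose that all $x_i$ and all $x_i-\zeta x_j$ with $i<j$ are nonzero modulo $p$. Then $x$ has the same eigenspaces as the whole Sylow subgroup, so it is picky. Using the coordinate vectors as a test sequence, these forms have width at most $h=f(w-1)+1$. If $f=1$, only the forms $x_i-x_j$ are needed. They vanish on scalars, and we take $h=w-1$.

If $w\geq p$, we use \eqref{classical} with $w=p$. We then take $h=f(p-1)+1\geq p$, also when $f=1$. So in the following estimates $w\leq p$.

\emph{Case $\eta=1$.} Here $p+1\leq q\leq z$ and $z\geq8$, so it suffices to show that $\nu(S)\geq z^{h+1}$. We have $\kappa<z$, $f<z$ and $w!\leq z^{w-1}$. If $f=1$, then \eqref{classical} gives $\nu(S)\geq z^{w^2-2w}$, which is enough. If $f\geq2$, it gives $\nu(S)\geq z^{fw^2+(\varepsilon-3)w}$. This is enough when
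$$f(w^2-w+1)\geq(3-\varepsilon)w+2.$$
The only remaining case is $(f,w,\varepsilon)=(2,2,0)$, where $h=3$ and $\nu(S)\geq z^6/32\geq z^4$.

\emph{Case $\eta=-1$, $z\geq9$.} Here $q\leq z^2$ and $p\leq z+1$. We have $(z+1)^w\leq3z^w$, $f\leq z$, $w!\leq z^{w-1}$ and $3\kappa(p+1)\leq z^2$. If $f=1$, then $\nu(S)\geq(p+1)z^{w^2-2w-1}$, which gives \eqref{goal} for $w\geq4$. If $f\geq2$, then $\nu(S)\geq(p+1)z^{fw^2+(\varepsilon-3)w-1}$. This gives \eqref{goal} when
$$f(w^2-2w+2)\geq(3-\varepsilon)w+3.$$
Five cases remain, and in them \eqref{classical} yields the following bounds.
$$\begin{array}{c|ccccc}
(f,w,\varepsilon)&(1,3,0)&(3,2,0)&(2,2,1)&(4,2,-1)&(2,3,-1)\\ \hline
h&2&4&3&5&5\\
\nu(S)\geq&z^6/9&z^{10}/23&z^8/20&z^{12}/40&z^{12}/66
\end{array}$$
In each of them \eqref{goal} follows from Lemma \ref{zlem}.

\emph{Case $\eta=-1$, $z=4$.} Here $p=5$, $q=11$ and $B=435456$. If $s=2$, then $S$ involves $\Omega_8^+(2)$, so $\nu(S)\geq B$. Let $s=4$. For $\PSU(3,4)$, $\PSp(4,4)$ and $\PSU(4,4)$, the pair $(\nu(S),h)$ is $(416,2)$, $(4896,3)$ and $(339456,3)$ respectively. In each case $\nu(S)\cdot11^{5-h}\geq B$. All other groups involve $\PSU(5,4)$ or $\PSp(6,4)$, and then $\nu(S)>10^8$ by \eqref{classical}.

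\smallskip\noindent\emph{Exceptional groups.} If $p=5$, then $\nu(G_2(4))=838656$, and \eqref{crude} gives $\nu(S)>B$ for the other groups with $T$ non-cyclic. So let $p\geq7$. Let $k\geq2$ be the multiplicity in $|S|$ of the relevant cyclotomic factor. Put $d'=\operatorname{lcm}(2,d)$ and $h=\lfloor\rho/d'\rfloor-k+1$. Then $h\geq3$. If $p$ divides $|W_d|$, then $p=7$, $d\leq2$ and $S$ has type $E_7$ or $E_8$, so $h\geq p$.

Assume that $p\nmid|W_d|$. Then $T$ is homocyclic of rank $k$ and lies in an $F$-stable maximal torus of $\bL$. For each root $\alpha$ that is nontrivial on $T$, the subgroup $T\cap\ker\alpha$ lies in a unique maximal subgroup of $T$. Choose one form for each maximal subgroup that arises in this way. Centralizers of semisimple elements of $\bG$ are connected. So if no chosen form vanishes on $x$, then $C_{\bG}(x)$ centralizes $T$, and $x$ is picky.

The restrictions of the roots generate the dual group of $T$, so the forms span a space of dimension $k$. The set of these restrictions is closed under inversion and under $s$th powers. Hence every form arises from at least $d'$ roots, and there are at most $\rho/d'$ forms. For ${}^2F_4(s)$ the same count applies to the $24$ long roots, since $F$ pairs long and short roots with the same kernel on $T$. By Lemma \ref{width}(b), the width is at most $h$.

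If $d$ is odd, then $(p+1)q^h\leq s^{d(h+1)}\leq s^{\rho/2}$, and \eqref{goal} follows from \eqref{crude}. Let $d$ be even, and now put $z=s^{d/2}\geq13$. By Lemma \ref{zlem} and \eqref{exceptional}, it suffices to show that
\begin{equation}\label{last}
\gamma|W_d|\leq200\,z^{2(k-2)}.
\end{equation}
Since $p\geq7$, we have $s\geq13$, $4$, $3$ for $d=2$, $4$, $6$ respectively. The order formulae then give $\gamma\leq2$, unless $S={}^2F_4(8)$ and $p=13$. In that case $h=5$, $q=27$, and \eqref{goal} follows from \eqref{crude}.

For $k=3$, $k=4$ and $k\geq6$, the order of $W_d$ is at most $1296$, $155520$ and $7\cdot10^8$ respectively, and $k=5$ does not occur. For $k=2$ we have $|W_d|\leq96$, unless $S=E_8(s)$ and $d\in\{8,10,12\}$. This proves \eqref{last} outside these three cases.

In these three cases $|W_d|\leq600$. The group $T$ lies in a central product of two groups of type ${}^2D_4(s)$, $\SU(5,s)$ or ${}^3D_4(s)$ respectively, and is the product of their cyclic Sylow $p$-subgroups. The first factor has at least $2d$ roots, and they yield at most one form. So we may lower $h$ by $1$. This multiplies the right-hand side of \eqref{last} by $z^2$, which is enough.
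\end{proof}

\begin{lem}\label{outer}
Let $S<A\leq\Aut(S)$, where $A/S$ is a $p$-group. If $\nu(A)<B$, then $p=5$ and $S=\Sz(32)$.
\end{lem}

\begin{proof}
If $S$ has a diagonal outer automorphism of order $p$, then $S$ is linear or unitary with $f=1$ and $w\geq p$. This is excluded by Lemma \ref{noncyclic}. Hence $s=s_0^p$. As $s_0\equiv s\pmod p$, we have $q\leq s_0^d$. If $S\notin\cR$, then Lemma \ref{lower} gives $\nu(S)\geq q^ps/2\geq(p+1)q^p$. So $S\in\cR$.

Put $z=s_0^{d/2}$. If $z=4$, then $p=5$ and $S$ is $\Sz(32)$ or $\PSL(2,4^5)$. The latter has $\nu(S)=523776>B$.

Suppose that $z\geq9$, so that $s_0\geq3$. We may assume that a Sylow $p$-subgroup $P\geq T$ of $A$ contains a field automorphism $\sigma$ of order $p$. The cyclic torus $C_S(T)$ has order at least $s/2$. The corresponding torus of $C_S(\sigma)$ has order at most $s_0^2$, and the $p$-parts of the two orders differ by a factor $p$. Since $s/2>ps_0^2$, the element $\sigma$ acts nontrivially on the $p'$-part of $C_S(T)$, and so on $N_S(T)/T$. Lemmas \ref{series}, \ref{coprime}, \ref{lower} and \ref{zlem} now give
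$$\nu(A)\geq q\,\nu(S)>q\,z^{2p}/9\geq(p+1)q^p,$$
a contradiction.
\end{proof}

\section{Almost simple groups}

\begin{thm}\label{simple}
Let $p$ be odd and let $S$ be a nonabelian simple group of order divisible by $p$. Let $S\leq A=SP\leq\Aut(S)$ with $P\in\Syl_p(A)$, put $T=P\cap S$, and suppose that $\nu(A)<B$. Then there is a family $\cF$ of forms on $P$ whose kernels contain every $x\in P$ that normalizes more than one Sylow $p$-subgroup of $S$, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item The family $\cF$ has width at most $h$ on $T$, where $1\leq h<p$ and $\nu(S)q^{p-h}\geq B$.
\item The group $S$ is of Lie type in characteristic $p$, the size of $\cF$ is the Lie rank of $S$, and the restrictions of the forms to $T$ are linearly independent.
\item The family $\cF$ consists of one form, which is nonzero on $T$. If $p\geq11$, then $\nu(S)\geq q$ or $S\in\cR$.
\end{enumerate}
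\end{thm}

\begin{proof}
If $A=S$ and $T$ is cyclic or a TI-subgroup, then any single form on $T$ has the required covering property.

\smallskip\noindent\emph{Lie type in characteristic $p$.} The Sylow $p$-subgroups of $S$ correspond to the chambers of its building. The group $P$ fixes the chamber $c$ of $T$. It preserves types, since triality would require $p=3$ and $\nu(S)>3^{12}$.

For each type $i$, let $c_i$ be the chamber $i$-adjacent to $c$ in the standard apartment. The simple root subgroup $X_i\leq T$ is transitive on the chambers other than $c$ in the $i$-panel of $c$, and $X_j$ fixes $c_i$ for $j\neq i$. Let $\varphi_i$ be a form on $P$ that vanishes on the stabilizer of $c_i$. Then $\varphi_i$ is nonzero on $X_i$ and zero on $X_j$ for $j\neq i$, so these forms are independent on $T$.

If $x\in P$ fixes a second chamber, then it fixes the unique minimal gallery of a given type from $c$ to that chamber. So it fixes a chamber adjacent to $c$, and a $P$-conjugate of $x$ fixes some $c_i$. Hence $\varphi_i(x)=0$, and (b) holds. From now on we assume that $S$ is not of this kind.

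\smallskip\noindent\emph{Alternating groups.} Here $A=S=A_n$. If $n<2p$, then $T$ is cyclic and $\nu(S)\geq(p-2)!$, so (c) holds. If $n\geq p^2$, then
$$\nu(S)\geq\frac{(p^2)!}{p^{p+1}(p-1)^2}>(p+1)2^{p(p-1)}\geq B,$$
which is impossible.

Let $2p\leq n<p^2$, so that $n\geq7$ since $A_6\cong\PSL(2,9)$. The group $T$ is generated by disjoint $p$-cycles. An element in which all of them occur nontrivially is picky. So the coordinate forms will do, and they have width $1$. We have $\nu(S)\geq70$ for $p=3$, and $\nu(S)\geq(2p)!/(2p^2(p-1)^2)$ for $p\geq5$. Thus $\nu(S)\geq(p+1)q$, and (a) holds.

\smallskip\noindent\emph{The remaining groups for $p=3$.} Here $S$ has a proper subgroup of index less than $256$. By \cite[Appendix B]{dm}, $S$ is one of the groups $\PSL(2,s)$, $\PSL(3,s)$ with $s\leq13$, $\PSL(4,4)$, $\PSL(4,5)$, $\PSL(n,2)$ with $5\leq n\leq8$, $\PSU(3,4)$, $\PSU(3,5)$, $\PSU(5,2)$, $\PSp(4,4)$, $\PSp(4,5)$, $\PSp(6,2)$, $\PSp(8,2)$, $\Omega_8^\pm(2)$, $J_2$, $HS$, or a Mathieu group.

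We have $\nu(\PSL(2,s))=s(s\pm1)/2$ and $\nu(\PSL(3,4))=\nu(A_8)=280$. Using these values and \cite{atlas}, we find that $\nu(S)<256$ only for $M_{11}$ and for $\PSL(2,s)$ with $s\leq23$. In $M_{11}$ the subgroup $T$ is TI, and in $\PSL(2,s)$ it is cyclic. So (c) holds, unless $A=\PSL(2,8).3$.

\smallskip\noindent\emph{The remaining groups of Lie type for $p\geq5$.} If $A=S$, then Lemma \ref{lower} gives (c) when $T$ is cyclic, and Lemma \ref{noncyclic} gives (a) otherwise. If $A>S$, then $p=5$ and $A=\Sz(32).5$ by Lemma \ref{outer}.

In $\PSL(2,8).3$ and in $\Sz(32).5$, the subgroup $T$ is cyclic of order $p^2$ and TI in $S$, and $P$ is non-cyclic of order $p^3$. Take a form with kernel $\Omega_1(P)$. If $x$ lies outside this kernel, then $1\neq x^p\in T$, so $x$ normalizes no other Sylow $p$-subgroup of $S$. Thus (c) holds.

\smallskip\noindent\emph{Sporadic groups and the Tits group for $p\geq5$.} Here $A=S$, and we use \cite{atlas} and the Sylow normalizers in \cite{wil}. We always have $\nu(S)\geq q$. If $T$ is not cyclic and $\nu(S)<B$, then $(S,p)$ is one of
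$$({}^2F_4(2)',5),\quad(McL,5),\quad(J_4,11),\quad(J_2,5),\quad(HS,5),\quad(He,7).$$
In the first three cases $T$ is TI \cite[Proposition 1.3]{bm}, so (c) holds.

For the others, let $\lambda(x)\equiv1\pmod p$ be the number of Sylow $p$-subgroups containing $x$. Double counting gives $|x^S\cap T|=\lambda(x)|x^S|/\nu(S)$. We apply this to the following classes.
$$\begin{array}{c|c|c|c|c|c}
S&T&\nu(S)&\text{classes}&|C_S(x)|&\text{elements in }T\\ \hline
J_2&5^2&2016&5C,5D&50&12\lambda(x)\\
HS&5^{1+2}&22176&5C&25&80\lambda(x)\\
He&7^{1+2}&652800&7D,7E&147&84\lambda(x)
\end{array}$$
Comparison with $|T|$ forces $\lambda(x)=1$. These picky elements lie outside $\Phi(T)$, and they form a set closed under $T$-conjugation and nontrivial powers. So they fill the sets $M\setminus\Phi(T)$ for $3$, $4$ and $2$ maximal subgroups $M$ respectively. The other $3$, $2$ and $6$ maximal subgroups give families of width at most $2$, $1$ and $5$ by Lemma \ref{width}(b). In each case (a) holds.
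\end{proof}

\section{On the number of Sylow $p$-subgroups}

\begin{proof}[Proof of Theorem A]
By Section 3 and \cite[Theorem 3]{sam}, it remains to prove the lower bound for odd $p$. Suppose that $G$ has no picky $p$-element and that $\nu(G)<B$. We may assume that $G$ is generated by its Sylow $p$-subgroups. By \cite[Theorem 7]{sam}, $G$ is not $p$-solvable.

Let $P\in\Syl_p(G)$, let $K$ be the largest normal $p$-solvable subgroup of $G$, and let $E/K$ be the socle of $G/K$. Fix a chief series through $K$ and $E$. Let $V_1,\dots,V_n$ be the modules obtained by applying Lemma \ref{coprime} to all the groups $R_M$ of Lemma \ref{series}. Then
\begin{equation}\label{product}
\nu(G)=\prod_M\nu(M)\cdot\prod_{j=1}^n|V_j|.
\end{equation}
Some $\nu(M)$ is at least $p+1$, so $\prod_j|V_j|<q^p$. Hence $n\leq p-1$ and every $P/C_P(V_j)$ is cyclic. Choose a form $\psi_j$ on $P$ with $C_P(V_j)\leq\ker\psi_j$.

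\smallskip\noindent\emph{Step 1: $n=p-1$, and $E/K$ accounts for all nonabelian chief factors of order divisible by $p$.}

Let $M=U/U_0$ be a nonabelian chief factor of order divisible by $p$. Let $O$ be a $P$-orbit on its simple factors, and let $S\in O$. Since $(p+1)^{p^2}>B$, we have $|O|=1$ or $|O|=p$. Apply Theorem \ref{simple} to the group of automorphisms of $S$ induced by $S$ and $N_P(S)$, and regard the resulting forms as forms on $N_P(S)$. If $|O|=1$, call this family $\cF_O$.

If $|O|=p$, let $\cF_O$ consist of the transfers $\hat\varphi$ to $P$ of these forms $\varphi$, and let $\theta_O$ be a form with kernel $N_P(S)$. For $x\notin N_P(S)$ we have $\hat\varphi(x)=\varphi(x^p)$. Also, the $x$-invariant Sylow $p$-subgroups of the product of the members of $O$ correspond to the $x^p$-invariant Sylow $p$-subgroups of $S$. So there is only one of them if $\theta_O$ and all members of $\cF_O$ are nonzero on $x$. Finally, $\hat\varphi$ agrees with $\varphi$ on the elements of $P\cap U$ that map into $S$.

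Let $m$ be the total number of forms $\psi_j$ and $\theta_O$. An orbit of length $p$ contributes $\nu(S)^p\geq q^2\nu(S)$ to \eqref{product}. Therefore
\begin{equation}\label{cost}
\nu(G)\geq q^m\prod_{|O|=1}\nu(S)\prod_{|O|=p}q\,\nu(S).
\end{equation}

By Lemmas \ref{series} and \ref{coprime}, the kernels of all the forms chosen so far cover $P$. To each $O$ attach the width bound from Theorem \ref{simple}, which is $1$ in cases (b) and (c), and let $h$ be the largest of these bounds. Lift the test sequences to the groups $P\cap U$, list them from the bottom of the chief series to the top, and append all elements of $P$. The forms in $\cF_O$ vanish on the test elements of earlier orbits, since those elements centralize every member of $O$. So the whole family has width at most $h+m$. Lemma \ref{width}(a) gives $m\geq p-h$.

If Theorem \ref{simple}(a) applies to some orbit, then it applies to one with width bound $h$, and \eqref{cost} gives $\nu(G)\geq B$. So it never applies, $h=1$ and $m\geq p-1$. An orbit of length $p$ would now give $\nu(G)\geq(p+1)q^p$. Hence all orbits have length $1$, and $m=n=p-1$.

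Since $G$ is generated by the conjugates of $P$, every chief factor considered above is simple. Thus $E/K=S_1\times\dots\times S_r$, with each $S_i$ simple and normal in $G/K$. By the Schreier conjecture, $G/E$ is solvable. This completes Step 1.

\smallskip
Let $\varphi_1,\dots,\varphi_t$ be the forms attached to $S_1,\dots,S_r$. They are linearly independent on $P\cap E$.

\smallskip\noindent\emph{Step 2: there are $a\neq b$ such that the groups $C_P(V_j)$ are the $p-1$ kernels of the forms $\varphi_a-c\varphi_b$ with $c\in\F_p^\times$.}

Let $\Omega$ be the set of $x\in P$ on which no $\varphi_i$ vanishes. By Lemmas \ref{series} and \ref{coprime}, $\Omega$ is covered by the $p-1$ groups $C_P(V_j)$. A form outside the span of the $\varphi_i$ vanishes on a proportion $1/p$ of $\Omega$. A linear combination of the $\varphi_i$ with exactly $v$ nonzero coefficients vanishes on a proportion
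$$\frac1p\Big(1+\frac{(-1)^v}{(p-1)^{v-1}}\Big)\leq\frac1{p-1},$$
with equality only for $v=2$.

So each $\psi_j$ is a combination of exactly two of the $\varphi_i$, and the sets $\Omega\cap\ker\psi_j$ partition $\Omega$. Two such forms involving different pairs have a common zero in $\Omega$. Hence all $\psi_j$ involve the same pair $\varphi_a,\varphi_b$, and their kernels are distinct. Moreover $C_P(V_j)$ contains $\Omega\cap\ker\psi_j$, which is a nonempty union of cosets of $\Phi(P)$. Thus $\Phi(P)\leq C_P(V_j)$, and so $C_P(V_j)=\ker\psi_j$. This completes Step 2.

\smallskip
A group of Lie rank at least $2$ in characteristic $p$ has Sylow number at least $(p+1)^2$ and order divisible by $p^3$. Since $t\geq2$, we obtain
$$(p+1)^2q^{p-1}\leq q^{p-1}\prod_i\nu(S_i)\leq\nu(G)<B.$$
This is false for $p=3,5,7$. Hence $p\geq11$, and
\begin{equation}\label{small}
\prod_i\nu(S_i)<(p+1)q.
\end{equation}

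Write $S_a$ and $S_b$ for the simple factors to which $\varphi_a$ and $\varphi_b$ belong. For Steps 3 and 4, fix $V=V_j$ and let $\ell$ be its characteristic. As $P$ induces a group of order $p$ on $V$, we have $|V|=\ell^u$, where $u$ is the order of $\ell$ modulo $p$.

\smallskip\noindent\emph{Step 3: $S_a\neq S_b$, and both have Sylow $p$-subgroups of order $p$. Up to symmetry, $S_b\cong\PSL(2,p)$, and either $S_a\cong\PSL(2,p)$, or $S_a\in\cR$ with $\nu(S_a)<q$ and $p\geq23$.}

The group $P\cap E$ acts nontrivially on $V$, but trivially on $R_M$ for every chief factor $M$ above $K$. So $V$ comes from a chief factor $U/U_0$ below $K$, which has order prime to $p$. Let $L/U_0$ be its chosen $P$-invariant Sylow $\ell$-subgroup, and put $H=N_G(L)$. Then $P\leq H$, and $HK=G$ by the Frattini argument.

Let $W$ be an $H$-chief factor of $L/U_0$ having $V$ as a $P$-composition factor, and put $\bar H=H/C_H(W)$. The nontrivial $P$-composition factors of $W$ are among the $V_i$, each occurring at most once. By Maschke's theorem, $\ker\varphi_a\cap\ker\varphi_b$ centralizes $W$. Thus $|\bar H|_p\leq p^2$.

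Suppose that $C_H(W)K/K$ contains $S_a$. Then $P\cap C_H(W)$ contains an element on which $\varphi_a$ is nonzero and $\varphi_b$ is zero. Such an element acts nontrivially on $V$, which is absurd. The same argument applies to $S_b$. So, if $\bar K$ is the image of $H\cap K$, then $S_a$ and $S_b$ embed in $\bar H/\bar K$ as normal subgroups. If $S_a=S_b$, then this group has Lie rank at least $2$ in characteristic $p$, contrary to $|\bar H|_p\leq p^2$. Hence they are distinct, $|S_a|_p=|S_b|_p=p$, and $\bar K$ is a $p'$-group.

By \eqref{small}, both groups have Sylow number less than $q$. By Theorem \ref{simple}, each is $\PSL(2,p)$ or lies in $\cR$. If one lies in $\cR$, then $p\geq23$ by Lemma \ref{lower}. If both do, the same lemma gives
$$\nu(S_a)\nu(S_b)>\frac q9\cdot\frac{(p-1)(p-2)}2\geq(p+1)q,$$
contrary to \eqref{small}. This completes Step 3.

\smallskip\noindent\emph{Step 4: either $u\geq(p-1)/2$, or $S_a\in\cR$ is not a Ree group and $|V|=s^d$, where $s$ and $d$ are the parameters of $S_a$.}

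Let $N_a$ and $N_b$ be the preimages of $S_a$ and $S_b$ in $\bar H$. The image of $P$ is $\bar P=\langle y_a\rangle\times\langle y_b\rangle$, with $y_a\in N_a$ and $y_b\in N_b$. Record a linear character of $\bar P$ on $W\otimes\overline{\F}_\ell$ by its values $(\alpha,\beta)$ on $y_a$ and $y_b$. By Step 2, every nontrivial character that occurs has $\alpha\neq1$ and $\beta\neq1$. Counted with multiplicity, there are at most $(p-1)u$ of them, and at most $u$ have any given kernel.

Since $\bar K$ is a $p'$-group, $C_{N_b}(y_a)$ covers $S_b\cong\PSL(2,p)$. By the Frattini argument, the normalizer of $\langle y_b\rangle$ in this group induces all maps $y_b\mapsto y_b^c$ with $c$ a nonzero square modulo $p$. So the multiset of characters is invariant under $(\alpha,\beta)\mapsto(\alpha,\beta^c)$. If $S_a\cong\PSL(2,p)$, the same holds in the first coordinate. Then $(p-1)/2$ distinct characters $(\alpha^c,\beta^c)$ have the same kernel, and $u\geq(p-1)/2$.

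Now let $S_a\in\cR$ and suppose that $u<(p-1)/2$. Let $Y$ be an eigenspace of $y_b$ on $W\otimes\overline{\F}_\ell$ for an eigenvalue different from $1$. At least $(p-1)/2$ such eigenspaces have the same dimension as $Y$. Hence $\dim Y\leq2u\leq p-3$. The group $C_{N_a}(y_b)$ covers $S_a$ and acts on $Y$, and $y_a$ fixes no nonzero vector of $Y$.

We reduce to a quasisimple group by an argument in the spirit of Feit and Tits \cite{ft}. Choose $J\leq C_{N_a}(y_b)$ minimal subject to covering $S_a$. After conjugation we may assume that $y_a\in J$. By minimality, $J$ is perfect, it is generated by the conjugates of $y_a$, and $J\cap\bar K\leq\Phi(J)$ is nilpotent.

Let $J_1$ be the image of $J$ on a composition factor of $Y$, and let $D$ be the image of $J\cap\bar K$. Then $J_1/D\cong S_a$, and $D$ has order prime to $p\ell$. So the solvable group $D\langle y_a\rangle$ has a faithful complex representation of degree less than $p-1$. By It\^o's theorem \cite[Theorem 14.6]{isac}, its Sylow $p$-subgroup is normal. Thus $y_a$ centralizes $D$. It follows that $D$ is central and $J_1$ is quasisimple.

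By Landazuri and Seitz \cite{ls}, a nontrivial projective representation in non-defining characteristic of the four groups in \eqref{rankone} has degree at least
$$\frac{s-1}{\gcd(2,s-1)},\qquad(s-1)\sqrt{s/2},\qquad s(s-1),\qquad s(s-1)$$
respectively. The small exceptions to these bounds do not occur, since $p\geq23$. Each bound is at least $p-2$. Hence $\ell$ divides $s$.

If $S_a$ is a Ree group, then its Schur multiplier is trivial. Its irreducible modules in characteristic $3$ are twisted tensor products of modules of dimensions $1$, $7$ and $27$ \cite{ste}, so they have odd dimension. Since $y_a$ has odd order and is conjugate to its inverse, it fixes a nonzero vector in each of them. This is a contradiction, so $S_a$ is not a Ree group.

Finally, $s^d$ is a power of $\ell^u$, and $\ell^u\geq q>\nu(S_a)>s^d/9>s^{d/2}$. Hence $\ell^u=s^d$. This completes Step 4.

\smallskip\noindent\emph{Step 5: conclusion.} We use \eqref{product}, Step 4 and Lemma \ref{large}. If $S_a\cong\PSL(2,p)$, then $|V_j|\geq2q$ for all $j$, and
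$$\nu(G)\geq(p+1)^2(2q)^{p-1}\geq(p+1)^2q^p>B.$$
If $S_a$ is a Ree group, then $|V_j|\geq9q$ for all $j$, and
$$\nu(G)\geq(p+1)(q/9)(9q)^{p-1}>B.$$
Otherwise $S_a$ is the simple quotient of a member of $\cS(p)$. For each $j$, either $|V_j|=s^d$ or $|V_j|\geq9q>9\nu(S_a)>s^d$. Therefore
$$\nu(G)\geq(p+1)\nu(S_a)s^{d(p-1)}\geq B.$$
This final contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary C]
For $p\leq5$ the claims follow from the values in Theorem A. Let $p\geq7$ and $S\in\cS(p)$. Since $p$ divides $s^{d/2}+1$, we have $s^d\geq\max\{q,(p-1)^2\}$. Lemma \ref{lower} gives
$$\nu(S)s^{d(p-1)}>s^{dp}/9.$$
This proves (b). If $q\leq(p-3)^2$, then $(s^d/q)^p\geq\big(1+\frac2{p-3}\big)^{2p}>9$, which proves (c). Finally, $\nu(S)s^{d(p-1)}>(p+1)^p$ and $q\geq p+1$. For odd $p$, the equality $q=p+1$ holds exactly when $p$ is a Mersenne prime. This proves (a).
\end{proof}

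The hypothesis of Corollary C(c) holds for $7\leq p\leq73$ by the table in Section 4. The usual conjectures on the least prime in an arithmetic progression predict that it holds for all large $p$. On the other hand, suppose that $q=s^2$ for some $s\equiv-1\pmod p$ with $p^2\nmid q-1$. Then $\SL(2,s)$ would give $n(p)<(p+1)q^p$. By Theorem A, the following question is a purely arithmetic one, and we leave it open.

\begin{que}
Is $n(p)=(p+1)q^p$ for every prime $p\neq5$?
\end{que}

\end{document}
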